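\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\T}{\otimes}

\begin{document}

\title[Degenerate affine Grassmannians by induction]{An inductive approach to degenerate affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Feigin, Finkelberg and Reineke on the
degenerate affine Grassmannian of type $\mgl_n$ and its finite-dimensional
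approximations. A dimension count shows that each approximation is the union of
the $GL_{2n}(\bC)$-translates of the previous one, and hence is irreducible.
The dense orbit of an abelian unipotent group and the identifications with
affine Schubert varieties and with a semi-infinite orbit closure follow by
linear algebra. The argument also applies in the symplectic case.
\end{abstract}

\maketitle

\section*{Introduction}
The flag variety of $SL_n$ has a degeneration which compactifies a vector group
\cite{F}. This degeneration is a quiver Grassmannian \cite{CFR}, and it is also
a Schubert variety for a group of higher rank \cite{CL}. Feigin, Finkelberg and
Reineke \cite{FFR} found an affine version of this picture. Their degenerate
affine Grassmannian $\Gr^a(\mgl_n)$ is a union of projective varieties
$\Gr^a_N(\mgl_n)$, which parametrize invariant subspaces of a nilpotent operator.
Their main theorems say that these varieties are irreducible, compactify vector
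groups and are affine Schubert varieties for $\widehat{SL}_{2n}$, and that the
union is the closure of a semi-infinite orbit.

The central point is irreducibility: one has to show that the invariance
condition produces no components besides the closure of the obvious cell. The
proofs known to us are of three kinds. The first uses a resolution by a tower
of Grassmann bundles (\cite{FFR}, Lemma 2.6). The surjectivity of this resolution
is asserted there, and is justified in Section 3 of that paper by means of orbit
closures. The second writes the variety as a framed moduli space and appeals to
the geometry of nilpotent conjugacy classes (\cite{FFR}, Corollary 3.7; see
\cite{P} for cyclic quivers). The third classifies the invariant subspaces by
Jordan type and uses the closure order on the strata (\cite{FFR}, Theorem 3.12).
In the language of lattices this approach goes back to \cite{L}; see also
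\cite{HNSS}, Theorem 11, where irreducibility is deduced from the theory of
affine Schubert varieties.

We replace these arguments by the identity
\[
\Gr^a_N(\mgl_n)=GL_{2n}(\bC)\cdot\Gr^a_{N-1}(\mgl_n).
\]
It holds because a non-decreasing sequence of $N$ numbers with sum $Nn$ starts at
or below $n$ and ends at or above $n$. Since $\Gr^a_0(\mgl_n)$ is a point,
irreducibility follows. No resolution, quotient construction, normal form or
closure order is needed. We also write the embeddings into affine flag varieties
directly on subspaces, so that the semi-infinite wedge representations used in
\cite{FFR} do not appear.

Several ingredients are borrowed. The description by submodules over
$\bC[t]/(t^N)$, the abelian group with its open cell, and the doubling from $n$
to $2n$ all come from \cite{FFR}. Sweeping out a Schubert variety from a smaller
one is the idea behind the Bott--Samelson--Demazure construction \cite{D}.
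Iterating our identity leads to chains of submodules like those in the resolution
of \cite{FFR} and in the splitting models of \cite{PR}. Our contribution is the
observation that a single sweeping step can be checked directly from the
definition, before anything is known about the variety, and that this step suffices.

Section 1 fixes the notation. Section 2 contains the main theorems and their
complete proofs. In Section 3 we apply the same argument to the symplectic
theorem whose proof is sketched in \cite{FFR}.

\section{The setup}
\subsection{The Sato Grassmannian}
All varieties are complex and reduced. A subset of an ind-variety is open (closed)
if it meets each finite-dimensional piece in an open (closed) subset.

Put $\cO=\bC[[t]]$ and $\cK=\bC((t))$. For a vector space $W$ of dimension $n$ we set
\[
V=W\T\cK,\qquad V_k=W\T t^k\cO,\qquad V^-=W\T t^{-1}\bC[t^{-1}].
\]
We write $wt^i$ for $w\T t^i$, and $\pi_+,\pi_-$ for the projections of
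$V=V_0\oplus V^-$ onto the two summands. The Sato Grassmannian is the union over
$N\ge0$ of the ordinary Grassmannians
\begin{equation}\label{sato}
\{U:\ V_N\subset U\subset V_{-N},\ \dim U/V_N=Nn\}.
\end{equation}
(Laurent polynomials, as used in \cite{FFR}, give the same quotients $V_{-N}/V_N$
and hence the same varieties.)

Let $\varphi=t\pi_++\pi_-t$. This operator kills $Wt^{-1}$ and sends $wt^i$ to
$wt^{i+1}$ for $i\ne-1$; it is denoted by $pr_{W\T1}\,t$ in \cite{FFR}. It
preserves every $V_k$ and satisfies
\begin{equation}\label{phi}
\varphi\pi_+=\pi_+\varphi=t\pi_+,\qquad \varphi\pi_-=\pi_-\varphi=\pi_-t.
\end{equation}

\subsection{Lattices}
Let $R=R'\oplus R''$, where $R'$ and $R''$ are two copies of $W$. Thus
$R\T\cK=V\oplus V$, and a basis of $W$ identifies this space with $\cK^{2n}$.
Put $\Lambda=R\T\cO=V_0\oplus V_0$. A lattice is a $t$-stable subspace
$L\subset V\oplus V$ such that
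\begin{equation}\label{lat}
t^N\Lambda\subset L\subset t^{-N}\Lambda
\end{equation}
for some $N$; its index is $\dim L/t^N\Lambda-2Nn$. The lattices of index $d$
form an ind-variety $\cL_d$, whose $N$-th piece is given by \eqref{lat}.

Let $I\subset SL_{2n}(\cO)$ be the Iwahori subgroup of matrices which are lower
triangular modulo $t$. We use the standard lattice model of affine flag varieties
(see \cite{K}, Chapter XIII, or \cite{M}, Section 1): each $\cL_d$ is the quotient
of $\widehat{SL}_{2n}$ by a maximal parahoric subgroup containing $I$, and $\cL_0$
is the affine Grassmannian. An affine Schubert variety in $\cL_d$ is the closure
of the $I$-orbit of a torus fixed point.

For $x\in\End(W)\T\cK$ define $u(x)\in SL_{2n}(\cK)$ by
\[
u(x)(a,b)=(a,\,b+xa),\qquad a,b\in V.
\]
These elements form the loop group of the unipotent radical of a parabolic
subgroup of $SL_{2n}$ with blocks $(n,n)$. The semi-infinite orbit of \cite{FFR} is
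\[
\Omega=u(\End(W)\T\cK)\Lambda=u(\End(W)\T t^{-1}\bC[t^{-1}])\Lambda\subset\cL_0.
\]
The two expressions agree because $u(\End(W)\T\cO)$ fixes $\Lambda$.

\section{Degenerate affine Grassmannians in type $A$}
\subsection{Main theorems}
\begin{dfn}[\cite{FFR}]
Let $X_N=\Gr^a_N(\mgl_n)$ be the closed subvariety of the Grassmannian
\eqref{sato} given by $\varphi U\subset U$. The degenerate affine Grassmannian
$X=\Gr^a(\mgl_n)$ is the union of the chain
$\{V_0\}=X_0\subset X_1\subset\cdots$.
\end{dfn}

Consider the additive groups
\[
H_N=\bigoplus_{k=1}^N\End(W)\,t^{-k}\simeq\bG_a^{Nn^2},\qquad H=\bigcup_{N}H_N.
\]
The following two statements are Theorems 2.4 and 2.5 of \cite{FFR}.

\begin{thm}\label{fin}
For all $n\ge1$ and $N\ge0$ the following holds.
\begin{itemize}
\item The projective variety $X_N$ is irreducible, and $\dim X_N=Nn^2$.
\item The group $H_N$ acts on $X_N$, and the orbit of $V_0$ is open and dense.
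\item There is an isomorphism of $X_N$ onto an affine Schubert variety of
$\widehat{SL}_{2n}$.
\end{itemize}
\end{thm}

\begin{thm}\label{inf}
For all $n\ge1$ the following holds.
\begin{itemize}
\item The actions of the groups $H_N$ combine into an action of their inductive
limit $H$ on $X$, and the orbit of $V_0$ is open and dense.
\item There is an $H$-equivariant isomorphism of ind-varieties from $X$ onto the
closure of the semi-infinite orbit $\Omega$ in the affine Grassmannian of
$\widehat{SL}_{2n}$.
\end{itemize}
\end{thm}

\subsection{The induction step}
Let $N\ge1$, $A=\bC[t]/(t^N)$ and $M=R\T A$. We identify $V_{-N}/V_N$ with $M$ by
\begin{equation}\label{id}
wt^i\mapsto(w,0)\,t^i,\qquad wt^{i-N}\mapsto(0,w)\,t^i,\qquad 0\le i<N.
\end{equation}
Then $\varphi$ becomes multiplication by $t$, so $X_N$ is the variety of
$Nn$-dimensional submodules of $M$. In particular, $GL(R)$ acts on $X_N$.
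The subspaces $V_{N-1}/V_N$ and $V_{1-N}/V_N$ become $R't^{N-1}$ and $R'+tM$.
Therefore
\begin{equation}\label{prev}
X_{N-1}=\{U\in X_N:\ R't^{N-1}\subset U\subset R'+tM\}.
\end{equation}

\begin{lem}\label{sweep}
$X_N=GL(R)\cdot X_{N-1}$.
\end{lem}
\begin{proof}
Given $U\in X_N$, consider the spaces of leading coefficients
\[
E_i=\{r\in R:\ rt^i\in U+t^{i+1}M\}\simeq\frac{U\cap t^iM}{U\cap t^{i+1}M},
\qquad 0\le i<N.
\]
Their dimensions add up to $\dim U=Nn$, and $tU\subset U$ gives
$E_0\subset\dots\subset E_{N-1}$. Hence $\dim E_0\le n\le\dim E_{N-1}$, and we can
choose an $n$-dimensional subspace $E$ with $E_0\subset E\subset E_{N-1}$.
These two inclusions say that
\[
Et^{N-1}\subset U\subset E+tM.
\]
Take $g\in GL(R)$ with $gE=R'$. Then $gU\in X_{N-1}$ by \eqref{prev}.
\end{proof}

\begin{cor}\label{irr}
Every $X_N$ is irreducible.
\end{cor}
\begin{proof}
The variety $X_0$ is a point. If $X_{N-1}$ is irreducible, then so is
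$GL(R)\times X_{N-1}$, and so is its image $X_N$ under the action morphism.
\end{proof}

\begin{example}
For $n=1$ the surface $X_2$ is a quadratic cone (\cite{FFR}, Section 3.4), and
$X_1$ is a line through its vertex. The group $GL_2$ moves this line around the cone.
\end{example}

\subsection{The open orbit}
For $x\in H$ consider the operator $\bar x=\pi_-x\pi_+$ on $V$. We have
$\bar x\bar y=0$ for all $x,y\in H$, so $x\mapsto1+\bar x$ is an action of $H$ on
$V$. It commutes with $\varphi$, since
$\varphi\bar x=\pi_-tx\pi_+=\bar x\varphi$ by \eqref{phi}. If $x\in H_N$, then
$\bar x$ kills $V_N$ and takes values in $V_{-N}$. Thus $H_N$ acts algebraically
on $X_N$. In the coordinates \eqref{id} the operator $1+\bar x$ is
\begin{equation}\label{act}
(a,b)\mapsto(a,\,b+(t^Nx)a),\qquad a,b\in W\T A.
\end{equation}

\begin{lem}\label{cell}
The set $C_N=\{U\in X_N:\ U\cap V^-=0\}$ is open in $X_N$, and
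$x\mapsto(1+\bar x)V_0$ is an isomorphism $H_N\to C_N$.
\end{lem}
\begin{proof}
Under \eqref{id} the point $V_0$ becomes $R'\T A$, and the condition $U\cap V^-=0$
says that $U$ is complementary to $R''\T A$. The complementary subspaces form a
standard open chart of the Grassmannian: they are the graphs of linear maps
$f:R'\T A\to R''\T A$. A graph is a submodule exactly when $f$ commutes with $t$,
that is, when $f\in\End(W)\T A$. It remains to use \eqref{act} and the linear
isomorphism $H_N\to\End(W)\T A$, $x\mapsto t^Nx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
The case $N=0$ is trivial. For $N\ge1$ the first two claims follow from
Corollary \ref{irr} and Lemma \ref{cell}, since a non-empty open subset of an
irreducible variety is dense.

For the third claim note that $M=\Lambda/t^N\Lambda$. Taking preimages in
$\Lambda$ identifies $X_N$ with the closed $I$-stable subvariety
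\[
Y_N=\{L\in\cL_{-Nn}:\ t^N\Lambda\subset L\subset\Lambda\}.
\]
The point $V_0$ goes to the torus fixed lattice $y=V_0\oplus V_N$. By \eqref{act}
the dense subset $C_N$ goes to $u(t^NH_N)y$. The matrices in $u(t^NH_N)$ are lower
unitriangular with entries in $\cO$, so they lie in $I$. Hence $Iy$ is dense in
$Y_N$, that is, $Y_N=\overline{Iy}$.
\end{proof}

\subsection{The semi-infinite orbit}
Define a linear map
\[
q:V_0\oplus V\to V,\qquad q(a,b)=a+\pi_-b.
\]
It is surjective with kernel $0\oplus V_0$. Its domain is stable under $t$ and
under all $u(x)$. From \eqref{phi} and the definition of $\bar x$ we get
\begin{equation}\label{q}
q\circ t=\varphi\circ q,\qquad q\circ u(x)=(1+\bar x)\circ q\quad(x\in H).
\end{equation}

\begin{lem}\label{emb}
The set $Z=\{L\in\cL_0:\ 0\oplus V_0\subset L\subset V_0\oplus V\}$ is closed in
$\cL_0$, and $U\mapsto q^{-1}(U)$ is an isomorphism of ind-varieties $X\to Z$.
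\end{lem}
\begin{proof}
The intersection $Z_N$ of $Z$ with the $N$-th piece \eqref{lat} of $\cL_0$
consists of the $t$-stable subspaces $L$ such that
\[
V_N\oplus V_0\subset L\subset V_0\oplus V_{-N},\qquad \dim L/(V_N\oplus V_0)=Nn.
\]
This is a closed subset of that piece. The two bounding spaces are $q^{-1}(V_N)$
and $q^{-1}(V_{-N})$. So $q$ maps their quotient isomorphically onto $V_{-N}/V_N$,
and it carries $t$ to $\varphi$ by \eqref{q}. Hence $U\mapsto q^{-1}(U)$ is an
isomorphism $X_N\to Z_N$ for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
The actions of the groups $H_N$ are compatible, because they all come from one
action of $H$ on $V$. By Lemma \ref{cell} the orbit $HV_0$ is the set of all
$U\in X$ with $U\cap V^-=0$. It meets each $X_N$ in the open dense subset $C_N$,
so it is open and dense in $X$.

By \eqref{q} the isomorphism of Lemma \ref{emb} is $H$-equivariant, where $H$ acts
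on $\cL_0$ through $u$. It sends $V_0$ to $\Lambda$, and hence $HV_0$ onto
$\Omega$. Thus $\Omega$ is dense in the closed set $Z$, and
$X\simeq Z=\overline\Omega$.
\end{proof}

\section{The symplectic case}
Suppose now that $W$ carries a symplectic form $(\cdot,\cdot)$, and extend it to
$V$ by $\langle wt^i,w't^j\rangle=(w,w')\,\delta_{i+j,-1}$. Let
$X_N^{\rm sp}\subset X_N$ be the closed subvariety of isotropic subspaces, and let
$H_N^{\rm sp}\subset H_N$ be the subgroup of elements with coefficients in
$\msp(W)$. Taking the union over $N$ in the theorem below gives Theorem 4.9 of
\cite{FFR}. The same varieties arise as reduced special fibres of ramified
symplectic local models, and their irreducibility is known in that context
\cite{PR}, \cite{G}.

\begin{thm}
The variety $X_N^{\rm sp}$ is irreducible of dimension $N\dim\msp(W)$, and it is
the closure of the orbit $H_N^{\rm sp}V_0$.
\end{thm}
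\begin{proof}
We may assume $N\ge1$. Since $V_N^\perp=V_{-N}$, the form descends to a symplectic
form on $M$. In the coordinates \eqref{id} it is
\[
\langle rt^i,r't^j\rangle=\omega(r,r')\,\delta_{i+j,N-1},
\]
where $\omega(a\oplus b,\,a'\oplus b')=(a,b')+(b,a')$. The form $\omega$ on $R$ is
symplectic, $R'$ is Lagrangian, and $Sp(R)$ preserves $X_N^{\rm sp}$.

Let $U\in X_N^{\rm sp}$, and let $E_i$ be as in the proof of Lemma \ref{sweep}.
As $U=U^\perp$, we have $rt^{N-1}\in U$ if and only if $\omega(r,E_0)=0$. So
$E_0\subset E_{N-1}=E_0^\perp$. We can therefore choose $E$ to be Lagrangian, and
then choose $g$ in $Sp(R)$. This gives
$X_N^{\rm sp}=Sp(R)\cdot X_{N-1}^{\rm sp}$. Since $Sp(R)$ is connected,
$X_N^{\rm sp}$ is irreducible by induction.

Finally, for $x=\sum_kx_kt^{-k}\in H_N$ and $i,j\ge0$ we have
\[
\langle(1+\bar x)wt^i,(1+\bar x)w't^j\rangle=(x_{i+j+1}w,w')+(w,x_{i+j+1}w').
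\]
Thus $(1+\bar x)V_0$ is isotropic exactly when $x\in H_N^{\rm sp}$. By
Lemma \ref{cell} the orbit $H_N^{\rm sp}V_0=C_N\cap X_N^{\rm sp}$ is open in
$X_N^{\rm sp}$ and isomorphic to $H_N^{\rm sp}$. The theorem follows.
\end{proof}

\begin{thebibliography}{HNSS}

\bibitem[CFR]{CFR}
G.~Cerulli Irelli, E.~Feigin, M.~Reineke,
\emph{Quiver Grassmannians and degenerate flag varieties},
Algebra Number Theory \textbf{6} (2012), 165--194.

\bibitem[CL]{CL}
G.~Cerulli Irelli, M.~Lanini,
\emph{Degenerate flag varieties of type A and C are Schubert varieties},
arXiv:1403.2889.

\bibitem[D]{D}
M.~Demazure,
\emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem[F]{F}
E.~Feigin,
\emph{$\bG_a^M$ degeneration of flag varieties},
Selecta Math. \textbf{18} (2012), 513--537.

\bibitem[FFR]{FFR}
E.~Feigin, M.~Finkelberg, M.~Reineke,
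\emph{Degenerate affine Grassmannians and loop quivers},
Kyoto J. Math. \textbf{57} (2017), 445--474.
Statements are numbered as in arXiv:1410.0777.

\bibitem[G]{G}
U.~G\"ortz,
\emph{Topological flatness of local models in the ramified case},
arXiv:math/0205050.

\bibitem[HNSS]{HNSS}
M.~A.~Hahn, G.~Nebe, M.~Stanojkovski, B.~Sturmfels,
\emph{Subspaces fixed by a nilpotent matrix},
Orbita Math. \textbf{1} (2024), no.~1; arXiv:2207.00802.

\bibitem[K]{K}
S.~Kumar,
\emph{Kac--Moody groups, their flag varieties and representation theory},
Progress in Mathematics \textbf{204}, Birkh\"auser, 2002.

\bibitem[L]{L}
G.~Lusztig,
\emph{Green polynomials and singularities of unipotent classes},
Adv. Math. \textbf{42} (1981), 169--178.

\bibitem[M]{M}
P.~Magyar,
\emph{Affine Schubert varieties and circular complexes},
arXiv:math/0210151.

\bibitem[PR]{PR}
G.~Pappas, M.~Rapoport,
\emph{Local models in the ramified case. II. Splitting models},
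Duke Math. J. \textbf{127} (2005), 193--250.

\bibitem[P]{P}
A.~P\"utz,
\emph{Degenerate affine flag varieties and quiver Grassmannians},
arXiv:2003.07909.

\end{thebibliography}

\end{document}
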